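\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ue}{u_\eps}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\HP}{\overline{\R^2_+}}

\begin{document}

\title[Dislocation dynamics at every bulk relaxation scale]{Multilayer Dislocation Dynamics with Dynamic Boundary Conditions at Every Bulk Relaxation Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp interface limit of the Peierls--Nabarro model in the half-plane with arbitrary friction coefficients $\kappa$ in the bulk and $\sigma$ on the slip line. On the time scale $\sigma/c_0+\kappa|\ln\eps|/(2\pi)$, the solution always converges to discrete dislocation dynamics with annihilation. The layers may have any orientation, the convergence continues through all collisions, and the initial data need not be well prepared. The motion law obtained by Gao and Patrizi for $\sigma=1$, $\kappa=\eps^a$, $a>0$, turns out to hold exactly when $\kappa|\ln\eps|\to0$. For superpositions of layers we also prove a convergence rate. An example shows that $L^1$ convergence of the initial data does not determine the limit.
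\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit as $\eps\to0^+$ of the solution $\ue(x,y,t)$, $x\in\R$, $y\ge0$, $t\ge0$, of
\begin{equation}\label{main}
\begin{cases}
\cL\ue:=\kappa\,\pt_t\ue-\Delta\ue=0,&y>0,\ t>0,\\
\cB\ue:=\sigma\eps\,\pt_t\ue-\pt_y\ue+\frac1\eps W'(\ue)=0,&y=0,\ t>0,\\
\ue=\ue^0,&t=0.
\end{cases}
\end{equation}
Here $W$ is a periodic multi-well potential. The coefficients $\kappa=\kappa_\eps\ge0$ and $\sigma=\sigma_\eps\ge0$ are not both zero, and may depend on $\eps$ in any way.

\subsection{Background and motivations}
Problem \eqref{main} is the gradient flow of the Peierls--Nabarro energy
$\frac12\int_{y>0}|\nabla u|^2+\frac1\eps\int_{y=0}W(u)$
for the dissipation $\kappa\int_{y>0}(\pt_tu)^2+\sigma\eps\int_{y=0}(\pt_tu)^2$. Transitions between wells on the line $y=0$ represent dislocations.

For $\kappa=0$, the trace of $\ue$ solves the Allen--Cahn equation with the half-Laplacian. \textsc{Gonz\'alez and Monneau} \cite{GM} derived from it a repulsive particle system for equally oriented layers. \textsc{Patrizi and Valdinoci} \cite{PV15,PV16} treated opposite orientations and collisions of two or three layers. \textsc{Van Meurs and Patrizi} \cite{MP} proved convergence through all collisions, for data uniformly close to a superposition of layers. Their limit is the particle system with annihilation studied in \cite{MPP}.

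For $\sigma=0$, \textsc{Kurzke} \cite{K} studied the analogous flow of boundary vortices in a bounded domain. Using energy methods, he obtained the motion law on a logarithmic time scale, for well-prepared data and before collisions.

For the coupled problem, the stability of one layer at $\eps=1$ is proved in \cite{GR}. The work closest to ours is that of \textsc{Gao and Patrizi} \cite{GP}. They take $\sigma=1$, $\kappa=\eps^a$ with $a>0$, and an exact superposition of equally oriented layers, and they recover the particle system of \cite{GM}. In their regime the bulk friction leaves no trace in the limit.

We remove the restrictions on the coefficients, on the orientations and on the preparation of the data. In particular we cover every $a\in\R$, and the critical regime $\kappa\sim1/|\ln\eps|$, in which both frictions enter the mobility.

\subsection{Setting of the problem and main results}
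As in \cite{GM,GP}, we assume
\begin{equation}\label{W}
W\in C^{2,\beta}(\R)\text{ with }0<\beta<1,\quad W\text{ is $1$-periodic},\quad W|_{\Z}=0,\quad W|_{\R\setminus\Z}>0,\quad \alpha:=W''(0)>0.
\end{equation}
Let $-\theta_-<0<\theta_+$ be the zeros of $W'$ adjacent to $0$. By a solution of \eqref{main} we mean a classical solution for $t>0$ that is continuous up to $t=0$ and bounded on finite time intervals. Such a solution is unique by Lemma \ref{comp}, and, as in \cite{GP}, we take it as given.

The layer solution $\phi$ is the bounded harmonic function in $\R^2_+$ with
\[
\pt_y\phi=W'(\phi)\ \text{ on }y=0,\qquad \pt_x\phi>0,\qquad \phi(-\infty,y)=0,\quad\phi(+\infty,y)=1,\quad\phi(0,0)=\tfrac12 .
\]
We set $c_0^{-1}=\int_\R(\pt_x\phi(x,0))^2dx$ and
\begin{equation}\label{mu}
\mu_\eps:=\frac{\sigma}{c_0}+\frac{\kappa|\ln\eps|}{2\pi}.
\end{equation}

A \emph{step function} is a function $v_0:\R\to\Z$ with finitely many jumps. With $H=\one_{[0,\infty)}$, we write it, up to its values at the jumps, as
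\[
v_0(x)=n+\sum_{i=1}^NH\big(b_i(x-z_i^0)\big),\qquad n\in\Z,\quad b_i=\pm1,\quad z_1^0\le\dots\le z_N^0 .
\]
A jump of height $\pm j$ is listed $j$ times with sign $\pm1$. Solve
\begin{equation}\label{ode}
\dot z_i=\frac1\pi\sum_{j\ne i}\frac{b_ib_j}{z_i-z_j},\qquad z_i(0)=z_i^0,
\end{equation}
up to the first collision time $T^*\in(0,\infty]$ (see Lemma \ref{odelem}), and put
\begin{equation}\label{v}
v(x,t)=n+\sum_{i=1}^NH\big(b_i(x-z_i(t))\big).
\end{equation}
If $T^*<\infty$, then $v(\cdot,T^*)$ is a step function with fewer layers, and we restart from it. This defines the \emph{evolution} $v$ of $v_0$ for all $t\geq 0$. We write $v^*$ and $v_*$ for the semicontinuous envelopes in $(x,t)$ of the restriction of $v$ to the complement of the trajectories. We write $V(\cdot,\cdot,t)$ for the Poisson extension of $v(\cdot,t)$. For $t<T^*$,
\[
V(x,y,t)=n+\sum_{i=1}^N\Big(\frac12+\frac1\pi\arctan\frac{b_i(x-z_i(t))}{y}\Big).
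\]

\begin{thm}\label{thm1}
Assume \eqref{W}. Let $v_0$ be a step function, and let the data $\ue^0$ be uniformly bounded. Suppose that, for all but finitely many $x\in\R$,
\begin{equation}\label{data}
v_0(x)-\theta_-<\liminf_{\substack{(x',y')\to(x,0)\\ \eps\to0^+}}\ue^0(x',y')\le\limsup_{\substack{(x',y')\to(x,0)\\ \eps\to0^+}}\ue^0(x',y')<v_0(x)+\theta_+ .
\end{equation}
Then the following hold for any choice of $\kappa_\eps$ and $\sigma_\eps$.
\begin{itemize}
\item[i)] For all $x\in\R$ and $t>0$,
\[
v_*(x,t)\le\liminf_{\substack{(x',y',t')\to(x,0,t)\\ \eps\to0^+}}\ue(x',y',\mu_\eps t')\le\limsup_{\substack{(x',y',t')\to(x,0,t)\\ \eps\to0^+}}\ue(x',y',\mu_\eps t')\le v^*(x,t).
\]
\item[ii)] $\ue(x,y,\mu_\eps t)\to V(x,y,t)$ locally uniformly in $\{y>0,\ t>0\}$.
\end{itemize}
\end{thm}

Away from the slip line, only boundedness is required of the data. For example, suppose that $W$ has one critical point in $(0,1)$. Then the theorem applies to every fixed bounded continuous datum whose trace meets $\theta_++\Z$ at finitely many points. Even for $\kappa=0$, this goes beyond the data allowed in \cite{MP}. The constants $\theta_\pm$ cannot be increased, because zeros of $W'$ are stationary solutions.

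For superpositions of layers we obtain a rate, valid up to $t=0$.

\begin{thm}\label{thm2}
Assume \eqref{W}. Let $z_1^0<\dots<z_N^0$ and $T<T^*$. Set
\[
\Phi_\eps^{s}(x,y,t)=n+\sum_{i=1}^N\phi\Big(\frac{b_i(x-z_i(t))+s}{\eps},\frac y\eps\Big),\qquad \ue^0=\Phi^0_\eps(\cdot,\cdot,0).
\]
With $\hat\kappa=\kappa/\mu_\eps\le2\pi/|\ln\eps|$, let $\delta=\hat\kappa+\eps^\beta$ if all the $b_i$ are equal, and $\delta=\hat\kappa|\ln\hat\kappa|+\eps^\beta$ otherwise (where $0\ln0=0$). There is $C$, independent of $\eps,\kappa,\sigma$, such that for small $\eps$
\[
\Phi_\eps^{-C\delta}(x,y,t)-C\delta(y+\eps)\le\ue(x,y,\mu_\eps t)\le\Phi_\eps^{C\delta}(x,y,t)+C\delta(y+\eps)\qquad\text{on }\HP\times[0,T].
\]
\end{thm}

Thus the points where $\ue(\cdot,0,\mu_\eps t)$ is a half-integer lie within $O(\delta)$ of the $z_i(t)$. Consider the setting of \cite{GP}, where $\sigma=1$, all $b_i=1$ and $T^*=\infty$. The limit found there is $Z_i(t)=z_i(c_0t)$. Theorem \ref{thm2} contains \cite[Theorem 1.1]{GP} and also gives the following.
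\begin{itemize}
\item If $\kappa|\ln\eps|\to\lambda\in[0,\infty]$, the mobility $c_0$ is replaced by $(c_0^{-1}+\lambda/2\pi)^{-1}$. For $N\ge2$, the law of \cite{GP} therefore holds if and only if $\kappa|\ln\eps|\to0$.
\item If $\kappa=\eps^a$ with $a>0$, the layers at time $t$ are located at
\[
Z_i(t)-\frac{c_0}{2\pi}\,\eps^a|\ln\eps|\;t\,\dot Z_i(t)+O(\eps^a+\eps^\beta).
\]
\item If $\kappa=\eps^a$ with $a\le0$, the layers are frozen in the limit on bounded time intervals. They move on the time scale $\eps^a|\ln\eps|/2\pi$, by a law that does not depend on $W$.
\end{itemize}
We do not prove that the rates are optimal, and we give no rate after a collision.

One might hope to replace \eqref{data} by $L^1$ convergence, or the finite exceptional set by a null set. Both statements are false.

\begin{thm}\label{thm3}
Assume \eqref{W}. There is a compact null set $E\subset\R$ with the following property. For any $\kappa_\eps,\sigma_\eps$ there are smooth harmonic data $0\le\ue^0\le1$ such that $\ue^0\to0$ locally uniformly in $\HP\setminus(E\times\{0\})$ and $\sup_y\|\ue^0(\cdot,y)\|_{L^1(\R)}\to0$, while $\ue(x,0,10^{-3}\mu_\eps)\to1$ uniformly for $x\in[\frac14,\frac34]$.
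\end{thm}

\subsection{Heuristics}
At distance $r\gg\eps$ from its center, a layer has $x$-derivative close to $y/(\pi r^2)$. If it moves with velocity $\dot z$, it dissipates energy at about the rate
\[
\dot z^2\Big(\frac\sigma{c_0}+\kappa\iint_{\eps<r<1,\ y>0}\frac{y^2}{\pi^2r^4}\,dx\,dy\Big)=\mu_\eps\dot z^2 .
\]
This suggests \eqref{mu}.

To capture the logarithm with barriers, we start from the ansatz of \cite{GM} and add, as in \cite{GP}, a solution of $-\Delta q=\pt_x\phi$. In \cite{GP} the source is truncated and the normal derivative of $q$ is an error term. We solve the untruncated equation explicitly, using the harmonic conjugate of $\phi$. The normal derivative of the corrector then acts on the core as a stress $\kappa|\ln\eps|\dot z/2\pi$, which we keep in the velocity law.

These barriers can be started only where the solution is already below $k+C(y+\eps)$ for an integer $k$. We reach this state by induction on scales. A generation step, in the spirit of \cite{Chen}, gives a bound $k+(y+\eps)/\rho$ with $\rho$ of order $\eps$. Since Problem \eqref{main} keeps its form under parabolic scaling, the barriers can be used at scale $\rho$ to double $\rho$. We combine this with half-relaxed limits, as in the approach to fronts of \cite{BS}. At a collision we adapt an idea of \cite{PV16}: widening a dipole on one side pushes its other end across the collision point.

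\subsection{Notations}
We write $\R^2_+=\R\times(0,\infty)$. The constants $C,c>0$, and those implicit in $O(\cdot)$, do not depend on $\eps,\kappa,\sigma$. We fix $\eta\in(0,\frac14)$ such that $W''\ge\alpha/2$ on $[-2\eta,2\eta]$.

Rescaling time by $\mu_\eps$ divides $\kappa$ and $\sigma$ by $\mu_\eps$. From Section \ref{s3} on, we therefore assume
\begin{equation}\label{norm}
\frac\sigma{c_0}+\frac{\kappa|\ln\eps|}{2\pi}=1,\qquad\text{so that}\quad\sigma\le c_0,\quad\kappa\le\frac{2\pi}{|\ln\eps|}\to0 .
\end{equation}
We fix an integer $M\ge1$. A family of solutions $\ue$, with $\eps\to0^+$, is \emph{admissible} if \eqref{norm} holds and $|\ue|\le M$. For such a family we set
\[
\bar u(x,y,t)=\limsup_{\substack{(x',y',t')\to(x,y,t)\\ \eps\to0^+}}\ue(x',y',t'),\qquad
\bar u^0(x,y)=\limsup_{\substack{(x',y')\to(x,y)\\ \eps\to0^+}}\ue(x',y',0),
\]
and $U(x,t)=\bar u(x,0,t)$. The shifted family $\ue(\cdot,\cdot,t_0+\cdot)$ is again admissible, and its function $\bar u^0$ is at most $\bar u(\cdot,\cdot,t_0)$.

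The substitution $u\mapsto-u$, $W\mapsto W(-\,\cdot)$ preserves \eqref{W} and $c_0$, and replaces $\phi$ by $1-\phi(-x,y)$. Hence it suffices to prove upper bounds.

\subsection{Organization of the paper}
Section \ref{s2} treats the particle system, the layer, the correctors and comparison. The supersolutions are built in Section \ref{s3}, and the induction on scales is carried out in Section \ref{s4}. Theorem \ref{thm1} is proved in Section \ref{s5}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{s6}.

\section{Preliminary results}\label{s2}

\subsection{The ODE system}
For distinct initial points, part i) below is contained in \cite[Theorem 2.4]{MPP}. The argument with power sums is taken from that paper.

\begin{lem}\label{odelem}
Let $z_1^0\le\dots\le z_N^0$, with $b_i=b_j$ whenever $z_i^0=z_j^0$.
\begin{itemize}
\item[i)] System \eqref{ode} has a unique maximal solution that is continuous on $[0,T^*)$ and strictly ordered for $t>0$. If $T^*<\infty$, the limits $z_i(T^*)$ exist, and two of them with opposite signs coincide.
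\item[ii)] Let $T<T^*$. Let $\tilde z$ be a strictly ordered solution on $[0,T')\subset[0,T]$ of the equations in \eqref{ode}, with a continuous term $f(t)$ added to the right-hand side. If $\delta=|\tilde z(0)-z^0|+\sup|f|$ is small, then $|\tilde z-z|\le C\delta$, and the gaps of $\tilde z$ are bounded away from zero on $[0,T')$.
\end{itemize}
\end{lem}

\begin{proof}
Write the system as $\dot z=-\nabla\mathcal E(z)+g(z)$, where
\[
\mathcal E(z)=-\frac1\pi\sum_{i<j,\ b_i=b_j}\ln(z_j-z_i).
\]
The function $\mathcal E$ is convex, and it is bounded below on bounded sets. The field $g$ is bounded and Lipschitz as long as opposite signs stay separated. The monotonicity of $\nabla\mathcal E$ and Gronwall's lemma give uniqueness and the estimate in ii). Moreover $\frac d{dt}\mathcal E(\tilde z)\le\frac14|g+f|^2$, which keeps equal signs apart. This proves ii).

For existence, approximate $z^0$ by strictly ordered data, and fix a strictly ordered $p$ near $z^0$. While opposite signs stay separated, convexity gives
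\[
\tfrac12\tfrac d{dt}|z-p|^2\le\mathcal E(p)-\mathcal E(z)+C|z-p|.
\]
So the approximate solutions stay near $z^0$ on a common time interval, and $\int_0^t\mathcal E(z)\le C$ there. Since $\frac d{dt}\mathcal E\le C$, we get $\mathcal E(z(t))\le C/t$. By the Gronwall estimate they converge uniformly, and the limit is a solution that is strictly ordered for $t>0$.

Finally, let $T^*<\infty$. We have
\[
\frac d{dt}\sum_iz_i^{k+1}=\frac{k+1}\pi\sum_{i<j}b_ib_j\frac{z_i^k-z_j^k}{z_i-z_j}.
\]
The case $k=1$ shows that $z$ is bounded. Hence all power sums are Lipschitz, and the ordered vector $z(t)$ converges as $t\to T^*$. If no opposite signs met, $\mathcal E$ would stay bounded and the solution would continue.
\end{proof}

\subsection{The layer solution $\phi$}
We use the following result of \cite[Theorems 1.2 and 1.6, Lemma 2.3]{CS}; see also \cite[Lemma 2.2]{GP}. The layer $\phi$ exists, is unique, has bounded derivatives up to order two in $\HP$, and satisfies
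\begin{equation}\label{phix}
\frac{y+1}{C(x^2+(y+1)^2)}\le\pt_x\phi(x,y)\le\frac{C(y+1)}{x^2+(y+1)^2}.
\end{equation}
Integration in $x$ gives
\begin{equation}\label{phib}
|\phi(x,y)-H(x)|\le\frac{C(y+1)}{|x|},\qquad\phi(x,y)\ge\frac{c(y+1)}{|x|+y+1}.
\end{equation}
Write $\phi'=\pt_x\phi(\cdot,0)$. Then $W'(\phi(x,0))=\pt_y\phi(x,0)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{\phi'(s)}{x-s}ds$. Split this integral at $|s-x|=x^{-2}$ and at $|s-x|=|x|/2$, and use \eqref{phix} and $\int\phi'=1$. The result is $-\frac1{\pi x}+O(x^{-2}\ln|x|)$. Therefore, for $|x|\ge2$,
\begin{equation}\label{tail}
W'(\phi(x,0))=-\frac1{\pi x}+O(|x|^{-1-\beta}),\qquad\phi(x,0)=H(x)-\frac1{\alpha\pi x}+O(|x|^{-1-\beta}).
\end{equation}
We also have
\begin{equation}\label{Wtail}
|W''(\phi(x,0))-\alpha|\le C(1+|x|)^{-\beta}.
\end{equation}
By the Poisson formula, $\phi(x/\eps,y/\eps)\to\frac12+\frac1\pi\arctan\frac xy$ locally uniformly in $\HP\setminus\{0\}$.

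\subsection{The corrector $\psi$}
By \cite[Theorem 3.2]{GM} (see also \cite[Lemma 2.4]{GP}), there is a harmonic function $\psi\in C^1(\HP)\cap W^{1,\infty}(\R^2_+)$ with $\psi(\pm\infty,0)=0$ and
\begin{equation}\label{psi}
\pt_y\psi=W''(\phi)\psi+\frac{W''(\phi)-\alpha}{\alpha c_0}+\pt_x\phi\qquad\text{on }y=0 .
\end{equation}

\begin{lem}\label{psilem}
In $\HP$ we have $|\psi|\le C(1+|x|+y)^{-\beta}$ and $|\nabla\phi|+|\nabla\psi|\le C/(1+y)$.
\end{lem}

\begin{proof}
The gradient bounds follow from interior estimates for bounded harmonic functions. The harmonic function $\Psi=\operatorname{Re}(A+y+ix)^{-\beta}$ is comparable to $(A+|x|+y)^{-\beta}$, and $|\pt_y\Psi|\le\frac\alpha2\Psi$ if $A$ is large. By \eqref{Wtail} and \eqref{psi}, $|\alpha\psi-\pt_y\psi|\le C\Psi$ on $y=0$. For large $C'$, the harmonic functions $C'\Psi\pm\psi$ vanish at infinity and satisfy $(\alpha-\pt_y)(C'\Psi\pm\psi)\ge0$ on $y=0$. They have no negative minimum, so they are nonnegative.
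\end{proof}

\subsection{The bulk corrector}
Define
\[
\tilde\phi(x,y)=-\frac1\pi\int_\R\phi'(s)\ln|(x-s,y)|\,ds .
\]

\begin{lem}\label{conj}
We have $\nabla\tilde\phi=(\pt_y\phi,-\pt_x\phi)$ and $\tilde\phi(Z)=-\frac1\pi\ln(1+|Z|)+O(1)$ in $\HP$. In particular, $-\Delta\big(\frac12(y+\text{const})\tilde\phi\big)=\pt_x\phi$.
\end{lem}

\begin{proof}
Differentiate under the integral and compare with the Poisson formula for $\phi$. This gives the gradient, and the last identity follows because $\tilde\phi$ is harmonic. For $Z=(x,y)$,
\[
\big|\ln|(x-s,y)|-\ln(1+|Z|)\big|\le\ln(1+|s|)+\ln(1+|x-s|^{-1}).
\]
By \eqref{phix}, the integral of the right-hand side against $\phi'$ is bounded uniformly in $x$.
\end{proof}

\subsection{Comparison}
We often use the following \emph{contact argument} on a box $(x_1,x_2)\times(0,L)$. Let $u$ be a solution. Suppose that $u<w$ at the initial time, and at all times on the three closed sides other than the bottom. Suppose also that wherever $u=w$ we have $\cL w>0$ if $y>0$, and $\cB w>0$ if $y=0$. Then $u<w$ throughout. Indeed, at a first contact point we would have $\cL u\ge\cL w$ or $\cB u\ge\cB w$.

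We call $w$ a supersolution if $\cL w\ge0$ and $\cB w\ge0$. The change of variables $u(\eps x,\eps y,(\kappa+\sigma)\eps^2t)$ reduces \eqref{main} to the case
\begin{equation}\label{micro}
\eps=1,\qquad\kappa+\sigma=1 .
\end{equation}

\begin{lem}\label{comp}
\begin{itemize}
\item[i)] Assume \eqref{micro}. Set $\Gamma_0=2\|W''\|_\infty+4$, $\Gamma=2(\Gamma_0^2+1)$ and, for $L\ge1$,
\[
\zeta_L=e^{\Gamma t}\Big[\cosh\frac xL\,\Big(\cos\frac yL+\kappa e^{-\Gamma_0y}\Big)+y\Big(1-\frac y{2L}\Big)\Big].
\]
If $w$ is a supersolution in $0\le y\le L$ and $\lambda>0$, then $w+\lambda\zeta_L$ is a strict supersolution there.
\item[ii)] For any parameters, let $u$ be a solution and $w$ a supersolution on $\HP\times[0,T]$. If $u-w$ is bounded above and $u\le w$ at $t=0$, then $u\le w$.
\end{itemize}
\end{lem}

\begin{proof}
For $0\le y\le L$ we have $\zeta_L\ge\frac12e^{\Gamma t}\cosh(x/L)$. Hence $\Delta\zeta_L<2\kappa(\Gamma_0^2+1)\zeta_L=\kappa\pt_t\zeta_L$. On $y=0$,
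\[
\sigma\pt_t\zeta_L-\pt_y\zeta_L\ge\big(\sigma\Gamma+\tfrac12\kappa\Gamma_0-1\big)\zeta_L>\|W''\|_\infty\zeta_L .
\]
This proves i). For ii), assume \eqref{micro} and $u-w<C_*$ with $C_*>0$. Apply the contact argument to $w+2C_*\zeta_L/L$ on $(-R,R)\times(0,L)$ with $R$ large. Then let $L\to\infty$.
\end{proof}

Since integers are solutions, $|\ue^0|\le M$ implies $|\ue|\le M$.

\section{Construction of supersolutions}\label{s3}

Let $F>0$, and let $z_1<\dots<z_N$ solve on $[0,T]$ the forced system
\begin{equation}\label{forced}
\dot z_i=\frac1\pi\sum_{j\ne i}\frac{b_ib_j}{z_i-z_j}-b_iF .
\end{equation}
Fix $d>0$ such that all gaps are at least $2d$, $|z_i|\le1/d$ and $F\le1/d$. Put
\[
\xi_i=\frac{b_i(x-z_i(t))}\eps,\qquad r_i=|(x-z_i(t),y)|,\qquad s_i=-b_i\dot z_i,\qquad P_j(x,t)=-\frac{b_j}{\pi(x-z_j(t))}.
\]
Then $\pt_t\xi_i=s_i/\eps$ and $s_i=F+\sum_{j\ne i}P_j(z_i,t)$, and both $s_i$ and $\dot s_i$ are bounded. If $f$ is $\phi,\psi,\tilde\phi$ or one of their derivatives, we write $f_i=f(\xi_i,y/\eps)$. With $\ell(x,y)=\frac1\pi\ln|(x,y+1)|$, define
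\[
p_i=\frac{\kappa s_i}2\Big(\tilde\phi_i+\frac{|\ln\eps|}\pi+\ell\Big),\qquad q_i=\Big(y+\frac\eps\alpha\Big)p_i,
\]
and
\begin{equation}\label{ansatz}
v_\eps=n+\sum_{i=1}^N\big(\phi_i+\eps\sigma s_i\psi_i-q_i\big)+\frac{F\eps}\alpha .
\end{equation}

\begin{lem}\label{approx}
Let $\delta_0=\kappa+\eps^\beta$. For small $\eps$, the following hold on $\HP\times[0,T]$, with constants depending only on $W,N,d$:
\begin{align}
|q_i|+\eps|\psi_i|&\le C\delta_0(y+\eps)\Big(1+\frac1{r_i+\delta_0}\Big),\label{size}\\
\cL v_\eps&=\kappa\,\pt_y\ell\sum_is_i+O\Big(\kappa\delta_0(1+y)+\frac{\kappa\eps}{y+\eps}\Big)&&\text{for }y>0,\label{bulk}\\
\cB v_\eps&=F+O(\delta_0)&&\text{for }y=0.\label{bdry}
\end{align}
\end{lem}

\begin{proof}
Since $|(x,y+1)|$ is comparable to $1+r_i$, Lemma \ref{conj} gives
\begin{equation}\label{p}
|p_i|\le C\kappa\Big(1+\ln^+\frac1{r_i+\eps}\Big).
\end{equation}
By \eqref{norm}, $\kappa\ln^+\frac1{r_i+\eps}\le\min\{2\pi,\kappa/r_i\}$. By Lemma \ref{psilem}, $|\psi_i|\le C\min\{1,\eps^\beta(1+1/r_i)\}$. These bounds give \eqref{size}.

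\smallskip
\noindent\emph{The bulk.} Lemma \ref{conj} gives $\Delta q_i=\kappa s_i\big(-\eps^{-1}(\pt_x\phi)_i+\pt_y\ell\big)$. The first term cancels $\kappa\pt_t\phi_i$, so
\[
\cL v_\eps=\kappa\,\pt_y\ell\sum_is_i+\kappa\sum_i\pt_t(\eps\sigma s_i\psi_i-q_i).
\]
By Lemmas \ref{psilem} and \ref{conj},
\begin{equation}\label{dt}
\pt_tq_i=O(\kappa(1+y)),\qquad\pt_t(\eps\sigma s_i\psi_i)=O\Big(\eps+\frac\eps{y+\eps}\Big).
\end{equation}
This proves \eqref{bulk}.

\smallskip
\noindent\emph{The slip line.} Let $y=0$, and let $z_i$ be a particle nearest to $x$. For $j\ne i$ we have $|x-z_j|\ge d$. Hence \eqref{tail}, \eqref{Wtail}, \eqref{psi}, \eqref{p} and Lemma \ref{psilem} give
\[
\phi_j=H(\xi_j)+\frac{\eps P_j}\alpha+O(\eps^{1+\beta}),\qquad\frac{(\pt_y\phi)_j}\eps=P_j+O(\eps^\beta),
\]
\[
|\psi_j|+|(\pt_y\psi)_j|+(\pt_x\phi)_j+|p_j|=O(\delta_0).
\]
For every $j$ we have $q_j=\eps p_j/\alpha$ and $\pt_yq_j=p_j+O(\kappa)$. Set $G=F+\sum_{j\ne i}P_j-p_i$, which is bounded by \eqref{p} and \eqref{norm}. Modulo an integer,
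\[
v_\eps=\phi_i+\eps\big(G/\alpha+\sigma s_i\psi_i+O(\delta_0)\big).
\]
Using $W\in C^{2,\beta}$ and \eqref{dt}, we obtain
\begin{align*}
\eps^{-1}W'(v_\eps)&=\eps^{-1}W'(\phi_i)+W''(\phi_i)\big(G/\alpha+\sigma s_i\psi_i\big)+O(\delta_0),\\
\pt_yv_\eps&=\eps^{-1}W'(\phi_i)+G-F+\sigma s_i(\pt_y\psi)_i+O(\delta_0),\\
\sigma\eps\pt_tv_\eps&=\sigma s_i(\pt_x\phi)_i+O(\delta_0).
\end{align*}
With \eqref{psi}, these combine to
\begin{equation}\label{res}
\cB v_\eps=F+\frac{W''(\phi_i)-\alpha}\alpha\Big(G-\frac{\sigma s_i}{c_0}\Big)+O(\delta_0).
\end{equation}
By \eqref{norm}, $\sigma s_i/c_0=s_i-\kappa s_i|\ln\eps|/2\pi$. The terms containing $|\ln\eps|$ therefore cancel, and
\[
G-\frac{\sigma s_i}{c_0}=\sum_{j\ne i}\big(P_j(x,t)-P_j(z_i,t)\big)-\frac{\kappa s_i}2(\tilde\phi_i+\ell)
=O\big(\min\{1,\eps|\xi_i|\}+\kappa\ln(2+|\xi_i|)\big).
\]
This is $O(\delta_0(1+|\xi_i|)^\beta)$. Now \eqref{bdry} follows from \eqref{res} and \eqref{Wtail}.
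\end{proof}

In the next statement, $v$ is given by \eqref{v} with the solution of \eqref{forced}, and $V$ is its Poisson extension. We let $k_i$ be the smaller of the two values of $v(\cdot,0)$ adjacent to $z_i(0)$.

\begin{prop}\label{barrier}
Suppose that $v(\pm\infty,0)\ge M+1$. Let $\ue$ be an admissible family such that
\begin{itemize}
\item[(a)] $\bar u^0\le V(\cdot,\cdot,0)+Fy/4$ in $\HP$, except possibly at the points $(z_i(0),0)$;
\item[(b)] for some $C_0$ and all small $\eps$, $\ue(\cdot,\cdot,0)\le k_i+C_0(y+\eps)$ in a fixed neighborhood of $(z_i(0),0)$, for each $i$.
\end{itemize}
Then $U\le v$ on $\R\times[0,T)$.
\end{prop}

\begin{proof}
Take $R$ so large that $V\ge M+\frac12$ for $|(x,y)|\ge R$ and $t\in[0,T]$. On the box $D=(-R,R)\times(0,R)$, set
\[
w_\eps=v_\eps+\frac F2y\Big(1-\frac y{4R}\Big)+\nu\omega,\qquad\omega(x,t)=\prod_i(x-z_i(t))^2 .
\]
Choose $\nu>0$ small enough that $\nu\omega\le\eta$ and $\nu|\pt_x^2\omega|\le F/(8R)$ on $\overline D\times[0,T]$. By \eqref{bulk}, $\cL w_\eps\ge F/(8R)-o(1)>0$.

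On $y=0$ we have $v_\eps=n+\sum\phi_i+O(\eps)$. So there is $K$ such that $v_\eps$ is within $\eta$ of an integer when all $|\xi_i|\ge K$. At such points $W'(w_\eps)\ge W'(v_\eps)$. At the remaining points $\omega=O(\eps^2)$. In both cases \eqref{bdry} gives $\cB w_\eps\ge F/2-o(1)>0$.

By \eqref{size}, $v_\eps-n-\sum\phi_i$ is $O(y+\eps)$ and tends to zero uniformly on $\overline D\times[0,T]$. Thus $w_\eps>M$ on the three outer sides of $D$.

It remains to compare at $t=0$. For $r_i\le r$, with $r$ small and $\eps<r$, \eqref{phib} gives
\[
w_\eps\ge k_i+\phi_i-C(y+\eps)\ge k_i+\Big(\frac c{3r}-C\Big)(y+\eps).
\]
Fix $r$ so small that this exceeds $\ue$, using (b). On the compact part of $\overline D$ where all $r_i\ge r$, $w_\eps$ converges uniformly to a continuous function strictly larger than $V+Fy/4$. So (a) gives $w_\eps>\ue$ there for small $\eps$.

The contact argument yields $\ue<w_\eps$, and hence $U\le v+\nu\omega$ for $|x|<R$. Let $\nu\to0$ and then $R\to\infty$.
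\end{proof}

\section{Generation and persistence of the phases}\label{s4}

In this section $k\ge-M$ is an integer, and all solutions satisfy $|u|\le M$ and \eqref{norm}.

\subsection{Two local estimates}

\begin{lem}\label{gen}
Let $\theta<\theta_+$ and $K>0$. There are $T_0$ and $R$, depending only on $\theta,K,M,W$, with the following property. If $u(\cdot,\cdot,0)\le k+\theta$ on $[x_0-R\eps,x_0+R\eps]\times[0,R\eps]$, then
\[
u\big(x_0,y,T_0(\kappa+\sigma)\eps^2\big)\le k+\frac{y+\eps}{K\eps}\qquad\text{for all }y\ge0 .
\]
\end{lem}

\begin{proof}
Rescale to \eqref{micro} and translate, so that $x_0=0$, $k=0$ and $u\le2M$. Increasing $\theta$ and $K$, we may assume $\theta>\frac1{2K}$. Choose $0<\nu\le\frac1{2K}$ with $W'\ge2\nu$ on $[\frac1{2K},\theta]$, and $L\ge1$ with $\nu L>4M$. Set
\[
g(y,t)=\theta-\frac{\nu t}{2L}+\nu y\Big(1-\frac y{2L}\Big),
\]
and define $T_0$ by $g(0,T_0)=\frac1{2K}$. For $0\le y\le L$ and $0\le t\le T_0$, the function $g$ is a positive supersolution, and $g(L,t)>2M$.

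Let $\lambda=e^{-\Gamma T_0}/(4K)$, and take $R\ge L$ with $\frac\lambda2\cosh(R/L)>2M$. By Lemma \ref{comp} i) and the contact argument, $u<g+\lambda\zeta_L$ on $(-R,R)\times[0,L)\times[0,T_0]$. At $x=0$ and $t=T_0$, the right-hand side is at most $(y+1)/K$. For $y\ge L$ we simply use $u\le2M\le y/K$.
\end{proof}

\begin{lem}\label{lin}
There is $C_1=C_1(M,W)$ such that the following holds for all $L,\tau>0$ and all $\eps\le\eps_1(L,\tau)$. If $u(x,0,t)\le k+\eta$ for $|x-x_0|\le L$ and $t_0-\tau\le t\le t_0$, then
\[
u(x_0,y,t_0)\le k+C_1\frac{y+\eps}L\qquad\text{for all }y\ge0 .
\]
\end{lem}

\begin{proof}
Let $A=2M+1$. On the box $|x-x_0|<L$, $0<y<L$, consider
\[
w=k+A\Big[\frac{(x-x_0)^2-2y^2}{L^2}+\frac{3y}L+\frac{8\eps}{\alpha L}+\frac{(t-t_0)^2}{\tau^2}\Big].
\]
Then $w>M$ on the outer sides and at $t=t_0-\tau$. Moreover $\cL w\ge2A(L^{-2}-\kappa/\tau)>0$ for small $\eps$. At a contact point on $y=0$ we have $0<w-k\le\eta$. Hence $W'(w)\ge\frac\alpha2(w-k)\ge4A\eps/L$, and $\cB w\ge A/L-2Ac_0\eps/\tau>0$. Therefore $u<w$, which gives the claim for $y\le L$. For $y\ge L$, use $u\le k+A$.
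\end{proof}

\subsection{Induction on scales}

\begin{lem}\label{double}
There are $\Lambda\ge1$ and $\eps_0\in(0,\frac12)$, depending only on $M$ and $W$, with the following property. If $\eps\le\eps_0$ and $u(x,y,0)\le k+y+\eps$ for $|x|\le\Lambda$, $y\ge0$, then
\[
u(0,y,t)\le k+\frac{y+\eps}2\qquad\text{for }y\ge0,\ 1\le t\le9 .
\]
\end{lem}

\begin{proof}
We may assume $|k|\le M$. Let $J=2M+1$, and consider the step function
\[
k+\sum_{j=1}^J\big(H(x-x_j)+H(-x-x_j)\big),\qquad x_j=\Lambda\Big(\frac12+\frac j{4J}\Big).
\]
Move its layers by \eqref{forced} with $F=4$. If $\Lambda$ is large, their speeds are at most $5$ on $[0,10]$. They then do not collide, and they stay outside $[-\Lambda/3,\Lambda/3]$. Also for large $\Lambda$, we have $V(x,y,0)\ge k+J-1\ge M$ when $|x|\ge\Lambda$ and $y\le2M$. Fix such a $\Lambda\ge6C_1$.

If no $\eps_0$ worked, there would be an admissible sequence of counterexamples with the same $k$. Since $V\ge k$, this sequence satisfies (a) and (b) of Proposition \ref{barrier}. Hence $U\le k$ on $[-\Lambda/3,\Lambda/3]\times[0,9]$. By compactness, $\ue(x,0,t)\le k+\eta$ on this set for small $\eps$. Lemma \ref{lin} with $L=\Lambda/3$ and $\tau=1$ then gives the conclusion for small $\eps$, a contradiction.
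\end{proof}

\begin{prop}\label{persist}
There is $c_1=c_1(M,W)>0$ such that the following holds for every admissible family. If $\bar u^0(x,0)<k+\theta_+$ for $|x-x_0|\le r$, then $U(x_0,t)\le k$ for $0<t<c_1r^2$.
\end{prop}

\begin{proof}
For $\rho>\eps$, set
\[
m(\rho)=\frac\sigma{c_0}+\frac\kappa{2\pi}\ln\frac\rho\eps=1+\frac\kappa{2\pi}\ln\rho .
\]
The function $\ue(\rho x,\rho y,m(\rho)\rho^2t)$ solves \eqref{main} with parameters $\eps/\rho$, $\kappa/m(\rho)$, $\sigma/m(\rho)$. These again satisfy \eqref{norm}.

Let $\rho_j=2^j\eps/\eps_0$ and $\tau_j=m(\rho_j)\rho_j^2$. Since $\rho_j\ge2\eps$, we have $4\tau_j\le\tau_{j+1}\le8\tau_j$. Call $(x,t)$ \emph{$j$-good} if $\ue(x,y,t)\le k+(y+\eps)/\rho_j$ for all $y\ge0$. After rescaling, Lemma \ref{double} says the following. If $(x',t)$ is $j$-good whenever $|x'-x|\le\Lambda\rho_j$, then $(x,t')$ is $(j+1)$-good for $t'\in[t+\tau_j,t+9\tau_j]$.

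By compactness, there are $\theta<\theta_+$ and $y_0>0$ such that $\ue(\cdot,\cdot,0)\le k+\theta$ on $[x_0-r,x_0+r]\times[0,y_0]$ for small $\eps$. Lemma \ref{gen} with $K=1/\eps_0$ gives a time $t_0=O(\eps^2)$ such that $(x,t_0)$ is $0$-good for $|x-x_0|\le r-R\eps$.

Put $t_{j+1}=t_j+\tau_j$, so that $t_{j+2}\le t_j+9\tau_j$. By induction, $(x,t')$ is $(j+1)$-good whenever
\[
t_{j+1}\le t'\le t_{j+2},\qquad|x-x_0|\le r-R\eps-\Lambda(\rho_0+\dots+\rho_j).
\]
Here $\rho_0+\dots+\rho_j\le2\rho_j$ and $\tau_j\le t'-t_0\le11\tau_j$.

Now fix $t>0$ and let $t'\to t$, $\eps\to0$. The function $m(\rho)\rho^2$ increases in $\rho$ and tends to $\rho^2$ for each fixed $\rho$. So the index $j$ attached to $t'$ eventually satisfies $\sqrt t/4\le\rho_j\le2\sqrt t$. If $4\Lambda\sqrt t<r$, it follows that $\ue\le k+2(y+\eps)/\sqrt t$ in a fixed neighborhood of $(x_0,0,t)$ for small $\eps$. We may take $c_1=(4\Lambda)^{-2}$.
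\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}

Throughout this section the family $\ue$ is admissible.

\begin{lem}\label{subh}
Let $t_0>0$, and let $v_0$ be a step function with $U(\cdot,t_0)\le v_0$ outside a finite set. Then $\bar u(\cdot,\cdot,t_0)$ is at most the Poisson extension of $v_0$ in $\R^2_+$.
\end{lem}

\begin{proof}
Suppose that $\varphi$ is smooth with $\Delta\varphi<0$ on a closed disc $B\subset\R^2_+$, and that $\bar u(\cdot,\cdot,t_0)-\varphi$ has a strict maximum over $B$ at the center. For large $K$, the function $\bar u-\varphi-K(t-t_0)^2$ attains its maximum over $B\times[t_0/2,2t_0]$ only in the interior. Along a sequence $\eps\to0$, the same is true with $\ue$ in place of $\bar u$. At such a maximum,
\[
0=\cL\ue\ge2\kappa K(t-t_0)-\Delta\varphi .
\]
This is impossible for small $\eps$, since $\kappa\to0$. So the bounded upper semicontinuous function $\bar u(\cdot,\cdot,t_0)$ is subharmonic. The claim follows from the maximum principle with finitely many exceptional boundary points.
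\end{proof}

Step functions are taken upper semicontinuous from now on. For $t<T^*$, this agrees with \eqref{v}, since $H(0)=1$.

\begin{prop}\label{prop}
Let $v_0\ge-M$ be a step function, with evolution $v$. Suppose that for each $\delta>0$ and all sufficiently small $t>0$,
\begin{equation}\label{start}
U(x,t)\le\max_{|x'-x|\le\delta}v_0(x')\qquad\text{for all }x\in\R .
\end{equation}
Then $U\le v$ on $\R\times(0,T^*)$.
\end{prop}

\begin{proof}
Fix $T<T^*$ and a small $\delta>0$. Move each layer of $v_0$ to $z_i^0-b_i\delta_i$, with $\delta_i\in(\delta,2\delta)$ chosen so that the new points are strictly ordered. Then add the function
\[
\sum_{j=1}^{2M+1}\big(H(x-j/\delta)+H(-x-j/\delta)\big).
\]
Move all layers by \eqref{forced} with $F=\delta$, and call the resulting function $\tilde v$. The added layers have speed $O(\delta)$ and exert a force $O(\delta)$ on the others. By Lemma \ref{odelem} ii) and continuation, no collision occurs on $[0,T]$, and the original layers stay within $C\delta$ of the $z_i(t)$.

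Choose $t_1\in(0,\delta)$ at which \eqref{start} holds. Then $U(\cdot,t_1)\le\tilde v(\cdot,0)$. At each jump of $\tilde v(\cdot,0)$, $U(\cdot,t_1)$ is even at most the smaller adjacent value $k_i$, because $\delta_i>\delta$.

We apply Proposition \ref{barrier} to the family shifted by $t_1$. Condition (a) follows from Lemma \ref{subh}. For small $\eps$ we have $\ue\le k_i+\eta$ in a fixed space-time neighborhood of the $i$-th jump at time $t_1$, so (b) follows from Lemma \ref{lin}. Hence $U(x,t_1+t)\le\tilde v(x,t)$ for $0<t<T$. Let $\delta\to0$ and then $T\to T^*$.
\end{proof}

\begin{prop}\label{oneside}
Let $v_0$ be a step function with $|v_0|\le M$. If $\bar u^0(x,0)<v_0(x)+\theta_+$ for all but finitely many $x$, then $U\le v^*$ on $\R\times(0,\infty)$.
\end{prop}

\begin{proof}
Let $S\ne\emptyset$ be a finite set containing the jumps of $v_0$ and the exceptional points. Proposition \ref{persist} gives
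\begin{equation}\label{away}
U(x,t)\le v_0(x)\qquad\text{if }0<t<c_1\operatorname{dist}(x,S)^2 .
\end{equation}

\smallskip
\noindent\emph{Step 1: no spike survives at a point $x_0\in S$.}
Let $k=v_0(x_0)$. We claim that, for each integer $j\ge0$, there are $r,\tau>0$ such that
\begin{equation}\label{spike}
U\le k+j\qquad\text{on }[x_0-r,x_0+r]\times(0,\tau).
\end{equation}
This is clear for $j\ge M-k$. Assume it for some $j\ge1$, with $r$ so small that no other point of $S$ is within $2r$ of $x_0$. For small $\rho>0$, consider
\[
\hat v_0=k+j-1+\one_{[x_0-\rho,\,x_0]}+(M-k)\one_{\{|x-x_0|\ge r\}} .
\]
This function satisfies \eqref{start}. To see this, use \eqref{spike} for $|x-x_0|\le\delta$, use \eqref{away} for $\delta<|x-x_0|<r$, and use $U\le M$ elsewhere.

The layer of $\hat v_0$ starting at $x_0$ has initial velocity $-\frac1{\pi\rho}+O(M/r)$. This is negative if $\rho$ is small. By Proposition \ref{prop}, $U\le k+j-1$ on $[x_0,x_0+r/2]$ for small $t>0$. The same argument with the interval $[x_0,x_0+\rho]$ gives this bound on $[x_0-r/2,x_0]$. So \eqref{spike} holds for $j-1$, and by descent for $j=0$.

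\smallskip
\noindent\emph{Step 2: up to the first collision.}
By \eqref{away} and Step 1, $v_0$ satisfies \eqref{start}. Hence $U\le v=v^*$ on $\R\times(0,T^*)$. If $T^*=\infty$, the proof is complete.

\smallskip
\noindent\emph{Step 3: at and after the collision.}
Let $x\in\R$ and $k=v^*(x,T^*)$. By Step 2, there is $r>0$ such that $U\le k$ on $[x-r,x+r]\times[T^*-r,T^*)$. Apply Proposition \ref{persist} to the family shifted by $T^*-\tau$, where $0<\tau<\min\{r,c_1r^2\}$. This gives $U(x,T^*)\le k$.

In particular, $U(\cdot,T^*)\le v(\cdot,T^*)$ away from the points $z_i(T^*)$. So the family shifted by $T^*$ satisfies the hypothesis of the present proposition, with a step function that has fewer layers. We conclude by induction on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $M$ bounding $|\ue^0|$ and $|v_0|$. After the time change, the family is admissible by Lemma \ref{comp}. Proposition \ref{oneside} and its counterpart for $-\ue$ give i). Lemma \ref{subh} and its counterpart then show that both half-relaxed limits equal $V$ for $y>0$, $t>0$. This is ii).
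\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm2}]
We assume \eqref{norm}, so that $\hat\kappa=\kappa$ and $\delta\ge\delta_0$ for small $\eps$. We choose constants $B,K,A\ge1$ in this order, and then take $\eps$ small.

Let $\bar z$ solve \eqref{forced} with $F=A\delta$ and $\bar z_i(0)=z_i^0-b_iB\delta$, and define $v_\eps$ by \eqref{ansatz} with $\bar z$. By Lemma \ref{odelem}, $|\bar z-z|\le C(A+B)\delta$ on $[0,T]$. So for small $\eps$ the constants in Lemma \ref{approx} do not depend on $A$ or $B$.

\smallskip
\noindent\emph{Step 1: a shift absorbs the correctors.}
By \eqref{phix},
\[
\big|\phi(\xi_i\pm B\delta/\eps,y/\eps)-\phi_i\big|\ge\frac{cB\delta(y+\eps)}{(r_i+2B\delta)^2}.
\]
If $r_i\le1$ and $8B^2\delta\le1$, then $(r_i+2B\delta)^2\le3(r_i+\delta)$. Estimate \eqref{size} remains true with $\delta$ in place of $\delta_0$. We can therefore fix $B$ so that, for either sign,
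\begin{equation}\label{shift}
|\eps\sigma s_i\psi_i-q_i|\le\big|\phi(\xi_i\pm B\delta/\eps,y/\eps)-\phi_i\big|+C\delta(y+\eps).
\end{equation}

\smallskip
\noindent\emph{Step 2: a global supersolution.}
For $\rho,\nu>0$, define $g_{\rho,\nu}$ by $-g''=e^{-\nu y}/(y+\rho)$ and $g(0)=g'(\infty)=0$. Then
\begin{equation}\label{g}
0\le g_{\rho,\nu}'\le1+\ln\Big(1+\frac1{\rho\nu}\Big),\qquad\frac1{y+\rho}\le-e\,g_{\rho,\nu}''+\nu .
\end{equation}
Set
\[
h(y,t)=K\big[\delta(1+t)y+\delta(1-e^{-y})+\kappa\eps\,g_{\eps,1}(y)+\kappa\,g_{1,\kappa}(y)\big].
\]
The last term is omitted if $\kappa=0$ or if all the $b_i$ are equal. By \eqref{g} and \eqref{norm}, $h(0,t)=0$ and $K\delta\le\pt_yh\le CK\delta$.

Since $y+e^{-y}\ge(1+y)/2$, \eqref{g} also gives
\[
\cL h\ge cK\Big(\kappa\delta(1+y)+\frac{\kappa\eps}{y+\eps}\Big).
\]
When the last term of $h$ is present, we may add $cK\kappa/(1+y)$ to this lower bound.

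Now $0\le\pt_y\ell\le1/(1+y)$. If all the $b_i$ are equal, then $\sum s_i=NF>0$, and the first term in \eqref{bulk} is nonnegative. So in every case $w_\eps=v_\eps+h$ satisfies $\cL w_\eps\ge0$ once $K$ is large. By \eqref{bdry}, $\cB w_\eps\ge(A-C-CK)\delta$, which is nonnegative once $A$ is large.

\smallskip
\noindent\emph{Step 3: comparison.}
Use \eqref{shift} with the minus sign. If $K$ and then $A$ are large, it gives
\[
w_\eps\ge n+\sum_i\phi(\xi_i-B\delta/\eps,y/\eps).
\]
The right-hand side is bounded, and equals $\ue^0$ at $t=0$. Lemma \ref{comp} ii) yields $\ue\le w_\eps$. Finally, \eqref{shift} with the plus sign and the bound on $|\bar z-z|$ give $w_\eps\le\Phi_\eps^{C\delta}+C\delta(y+\eps)$. The lower bound follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\gamma=10^{-2}$, $\tau=10^{-3}$ and $\lambda=(1-\gamma)/2$. Set
\[
E_0=[0,1],\qquad E_{j+1}=\lambda E_j\cup(1-\lambda+\lambda E_j),\qquad E=\bigcap_jE_j .
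\]
Then $|E_j|=(1-\gamma)^j\to0$. Write $\underline u^0$ and $\underline U$ for the lower counterparts of $\bar u^0$ and $U$. We prove by induction on $j$ the following claim, for every nonnegative admissible family, every $x_0\in\R$ and every $L>0$:
\begin{equation}\label{cantor}
\underline u^0(\cdot,0)\ge1\text{ on }x_0+LE_j\quad\Longrightarrow\quad\underline U(\cdot,\tau L^2)\ge1\text{ on }x_0+L[\gamma,1-\gamma].
\end{equation}
System \eqref{ode} is invariant under translations and parabolic scaling, so we write the computation for $x_0=0$ and $L=1$.

For $j=0$, the two ends of the interval move with speed less than $1$ up to time $\tau<\gamma$. The claim follows from the lower version of Proposition \ref{oneside}.

Assume \eqref{cantor} for $j$, and apply it to the two halves of $E_{j+1}$. At time $\lambda^2\tau$ we obtain $\underline U\ge1$ on $\{X\le|x-\frac12|\le Y\}$, where
\[
X=\tfrac12-\lambda(1-\gamma)<\gamma,\qquad Y=\tfrac12-\lambda\gamma>\tfrac12-\tfrac\gamma2 .
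\]
The characteristic function of this set evolves by
\[
\pi\dot X=-\frac1{2X}+\frac1{Y+X}+\frac1{Y-X},\qquad\pi\dot Y=-\frac1{2Y}+\frac1{Y+X}-\frac1{Y-X}.
\]
While $X\le\gamma$ and $Y\ge\frac25$, we have $\pi\dot X\le-1/(4X)$ and $|\dot Y|\le1$. So the gap closes within time $2\pi\gamma^2<(1-\lambda^2)\tau$. After that, $|\dot Y|=1/(2\pi Y)\le1$.

At total time $\tau$, the set is therefore an interval centered at $\frac12$, with half-length at least $\frac12-\frac\gamma2-\tau>\frac12-\gamma$. The lower version of Proposition \ref{oneside}, applied to the family shifted by $\lambda^2\tau$, gives \eqref{cantor} for $j+1$.

Choose smooth functions $g_j$ with $\one_{E_j}\le g_j\le1$, supported in the $\lambda^j$-neighborhood of $E_j$. Then $\|g_j\|_{L^1}\le3(1-\gamma)^j$. Let $u_{\eps,j}$ be the solution whose datum is the Poisson extension of $g_j$. By Lemma \ref{comp}, $0\le u_{\eps,j}\le1$. By \eqref{cantor}, there are $\eps_j\downarrow0$ such that
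\[
u_{\eps,j}(x,0,\tau\mu_\eps)\ge1-1/j\qquad\text{for }x\in[\tfrac14,\tfrac34],\ \eps\le\eps_j .
\]
Take $\ue=u_{\eps,j}$ for $\eps_{j+1}<\eps\le\eps_j$. The supports of the $g_j$ shrink to $E$ and their $L^1$ norms tend to zero. By the Poisson formula, the data converge to zero as stated.
\end{proof}

\end{document}
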